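# Interpretation of the Arithmetic in groups of piecewise affine permutations that contain a lamplighter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group of piecewise affine permutations of an interval interprets the Arithmetic as soon as it contains a wreath product $C\wr\mathbb Z$ with $C\neq1$. Nothing is assumed about the action or the definability of this subgroup. It follows that a group of increasing piecewise affine homeomorphisms of an interval interprets the Arithmetic if and only if it is not abelian, and that the same condition characterizes undecidability of its theory. Parameters cannot be avoided in general, but they can be avoided in all the groups considered by Altınel and Muranov.

## 1. Introduction

Bardakov and Tolstykh [BT] interpreted the Arithmetic $(\mathbb N,+,\times)$ in Thompson's group $F$ by finding a definable copy of $\mathbb Z\wr\mathbb Z$ in it. Altınel and Muranov [AM] found such copies in a large family of groups of piecewise affine permutations. We show that in a group of piecewise affine permutations an arbitrary copy of $\mathbb Z\wr\mathbb Z$ is enough, and so is a copy of $(\mathbb Z/p\mathbb Z)\wr\mathbb Z$.

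Fix $r>0$. Let $\mathcal V$ be the group of right-continuous permutations of $[0,r)$ having finitely many affine pieces, all of positive slope. Let $\mathcal F$ be the subgroup of its continuous elements. Suppose that $\Lambda\ne\{1\}$ is a subgroup of $\mathbb R^*_+$ and that $A\ni r$ is a $\Lambda$-invariant subgroup of $\mathbb R$. Then $\mathcal F(r,\Lambda,A)$ denotes the group of elements of $\mathcal F$ with slopes in $\Lambda$ and with singular points and their images in $A$.

The main theorem of [AM] says that $G\le\mathcal V$ interprets the Arithmetic with parameters if $G\cap\mathcal F=\mathcal F(r,\Lambda,A)$. The parameters are eliminated there when $G=\mathcal F(r,\Lambda,A)$ and $\Lambda$ is cyclic. Lasserre [La] later proved that $F$ and $T$ are bi-interpretable with the Arithmetic. Koberda and de la Nuez González [KN] obtained interpretations without parameters in locally approximating groups of piecewise affine homeomorphisms of an interval or a circle. All these results concern groups with nontrivial elements supported in every open set. We need no such elements.

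By a *lamplighter group* we mean a restricted wreath product $C\wr\mathbb Z$ with $C\ne1$.

**Theorem A.** *Every subgroup $G$ of $\mathcal V$ that contains a lamplighter group interprets the Arithmetic with parameters. In particular, this holds whenever $G\cap\mathcal F$ is not abelian.*

The second assertion follows from the first, because every non-abelian subgroup of $\mathcal F$ contains $\mathbb Z\wr\mathbb Z$, by Guba and Sapir [GS, Theorem 21].

**Theorem B.** *Every subgroup of $\mathcal V$ that contains some $\mathcal F(r,\Lambda,A)$ interprets the Arithmetic without parameters. On the other hand, $F\times F$, which embeds in $F$, does not.*

**Theorem C.** *The groups in Theorem A have hereditarily undecidable elementary theories. For an arbitrary subgroup $G$ of $\mathcal F$, the following are equivalent:*

1. *$G$ is not abelian;*
2. *$G$ interprets the Arithmetic with parameters;*
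3. *$\operatorname{Th}(G)$ is undecidable;*
4. *$\operatorname{Th}(G)$ is unstable.*

Thus non-commutativity is the weakest possible hypothesis on $G\cap\mathcal F$, and the question is settled for all subgroups of $F$, finitely generated or not. Theorem A also applies to groups of interval exchanges. These have no nontrivial continuous elements and never contain $\mathbb Z\wr\mathbb Z$, but they may contain lamplighter groups with finite lamps [DFG]. For groups of homeomorphisms, the first part of Theorem B is covered by [KN].

Noskov [No] showed that a finitely generated solvable group which is not virtually abelian interprets the Arithmetic. This property does not usually pass to overgroups: the stable group $GL_2(\mathbb C)$ contains $\mathbb Z\wr\mathbb Z$. There are even locally approximating groups of homeomorphisms of an interval that do not interpret the Arithmetic [KN].

As in [AM], we obtain the Arithmetic by defining divisibility on a cyclic group. Section 3 describes the dynamics of one element of $\mathcal V$. Section 4 reduces an arbitrary lamplighter subgroup to one of two forms. Section 5 defines divisibility in each case and proves Theorems A and B. Theorem C is proved in Section 6.

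## 2. Generalities

### 2.1. Piecewise affine maps

Maps act on the right, and $g^h=h^{-1}gh$. We let $\mathcal V$ act on the doubled interval
$$X=\{\alpha^+\mid 0\le\alpha<r\}\cup\{\alpha^-\mid 0<\alpha\le r\},$$
ordered naturally with $\alpha^-<\alpha^+$. The points $\alpha^-$ and $\alpha^+$ are *opposite*, and $\alpha$ is their *position*. An *interval* of $X$ is a set $[\alpha^+,\beta^-]$ with $\alpha<\beta$. In the order topology $X$ is compact and Hausdorff, its clopen sets are the finite unions of intervals, and $\mathcal V$ acts by homeomorphisms.

We write $g'(x)$ for the slope of $g$ at $x\in X$. The *breaks* of $g$ are $0$, $r$, and the finitely many reals near which $g$ is not affine. The *support* $S(g)$ is the set of points of $X$ near which $g$ is not the identity. It is clopen and invariant under the centralizer of $g$.

The support contains only finitely many fixed points of $g$, and the slope at each of them differs from $1$. Hence it contains none if $g$ has finite order. Likewise, if $g$ fixes pointwise a set $Y$ without isolated points, then $S(g)\cap Y=\varnothing$.

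A *gap* of a closed set $Y\subset X$ is a pair $x<y$ of consecutive points of $Y$. An element of $\mathcal V$ preserving $Y$ sends all but finitely many gaps to gaps. A locally constant function on $Y$ changes its value across finitely many gaps and is constant between them.

A *minimal set* of $a\in\mathcal V$ is a minimal nonempty closed invariant subset of $X$. An infinite minimal set has no isolated points. An invariant lower semicontinuous function on a minimal set is constant.

### 2.2. Wreath products

Call $(a,b)$ a *lamplighter pair* if $\langle a,b\rangle=\langle b\rangle\wr\langle a\rangle$, the element $a$ has infinite order, and $b$ has infinite or prime order. Every lamplighter group contains such a pair.

The *base* $B=\langle b^{a^n}\mid n\in\mathbb Z\rangle$ is a free module of rank one over $\mathbb Z[a^{\pm1}]$ or $\mathbb F_p[a^{\pm1}]$. These rings are domains, so finitely many nonzero submodules of $B$ have nonzero intersection. Replacing $a$ by a nonzero power, or $b$ by a nontrivial element of $B$, gives another lamplighter pair. After such a replacement, $B$ denotes the new base.

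### 2.3. Interpretations

We follow the conventions of [AM, §2.3]. In particular, "definable" allows parameters and "$0$-definable" does not. For an abelian group $Z$, we denote by $Z^{(N)}$ its subgroup of $N$-th powers.

**Lemma 2.1.** *Let $Z$ be a definable abelian subgroup of a group $G$, and let $\nu=(\nu_1,\dots,\nu_k)\colon Z\to\mathbb Z^k$ be a nonzero homomorphism. Suppose that a definable relation $\delta$ on $Z$ satisfies*
$$\nu(d)\in\mathbb Z\,\nu(c)\ \Longrightarrow\ \delta(c,d)\ \Longrightarrow\ \nu_i(c)\mid\nu_i(d)\ \text{ for all } i.$$
*Then there is $c_0\in Z\setminus\ker\nu$ such that $c_0^nz\mapsto n$, for $z\in\ker\nu$, is an interpretation of $(\mathbb Z,+,\times)$. In particular, $G$ interprets the Arithmetic.*

*Proof.* Choose a nonzero vector of $\nu(Z)$ whose set $I$ of nonzero coordinates is minimal. The vectors of $\nu(Z)$ vanishing outside $I$ form a cyclic group, since any one coordinate in $I$ is injective on them. Let $\nu(c_0)$ generate this group.

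Then $\delta(c_0,\cdot)$ defines $\langle c_0\rangle\ker\nu$, the formula $\delta(1,\cdot)$ defines $\ker\nu$, and $\delta$ induces divisibility on the quotient. Multiplication is definable in $(\mathbb Z,+,\mid,1)$, and $\mathbb N$ is definable in the ring $\mathbb Z$; see [Ro] or the proof of [AM, Lemma 5.1]. ∎

## 3. Six lemmas

Fix $a\in\mathcal V$. Let $W(a)$ be the open set of points having a neighborhood whose images under the powers of $a$ are pairwise disjoint. Put $\Omega(a)=X\setminus W(a)$.

Several of the lemmas have known counterparts: see [GL] for periods, [BS] and [Nv] for centralizers, and [DFG] for minimal sets of interval exchanges. The first proof adapts the classical bound on the number of ergodic measures of an interval exchange. We give full arguments because wandering intervals may accumulate on infinite minimal sets.

**Lemma 3.1.** *The set $W(a)$ is a disjoint union of intervals, called* cells, *which $\langle a\rangle$ permutes freely and affinely with finitely many orbits. The periodic points of $a$ have a common period.*

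*Proof.* Let $E$ be the set of breaks of $a$ and $a^{-1}$. Let $\widetilde E$ be the union of the finitely many $\langle a\rangle$-orbits of points with position in $E$. Let $\Sigma\subset[0,r]$ be the closure of the set of positions of points of $\widetilde E$. Then $a$ permutes the components of $[0,r]\setminus\Sigma$ affinely.

Suppose that these components form more than $|E|$ orbits. Then some nonzero finite linear combination $\psi$ of the indicator functions of these orbits has a primitive $\Psi(\alpha)=\int_0^\alpha\psi$ vanishing on $E$. View $\Psi$ as a function on $X$. As $\psi$ is invariant, a change of variables on each affine piece gives $\Psi(xa)=a'(x)\Psi(x)$. Hence $\Psi$ vanishes on $\Sigma$. So $\psi$ has integral zero on each component, and $\psi=0$, a contradiction.

Regard the components as intervals of $X$, and call the non-periodic ones cells. They lie in $W(a)$, whereas the other components consist of periodic points. If $x\in W(a)$, or if a positive power of $a$ is the identity near $x$, then some neighborhood of $x$ meets $\widetilde E$ in a finite set. Thus $x$ belongs to a component. This proves the first assertion and bounds the periods of the cycles of total slope $1$.

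Every other cycle attracts or repels the points near it. These points are wandering, so the cycle is the forward or backward limit of an orbit of cells. There are therefore finitely many such cycles. ∎

**Lemma 3.2.** *There is $N\ge1$ such that, for every $c\in C_{\mathcal V}(a)$, the map $c^N$ agrees on each cell with a power of $a$.*

*Proof.* Say that $x,y\in W(a)$ are *joined* if there is a constant $\kappa$ such that, for all large $|n|$, the points $xa^n$ and $ya^n$ are opposite and $(a^n)'(x)=\kappa\,(a^n)'(y)$. A point is joined to at most one other. The relation is invariant under $C_{\mathcal V}(a)$, by the chain rule and because $xa^n$ eventually avoids the breaks of any given map.

Opposite points inside a cell are joined. Hence the *free* points of $W(a)$, those joined to no point, are ends of cells and form finitely many $\langle a\rangle$-orbits. Let $N$ be the factorial of the number of these orbits.

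Start with a cell $I_0$. If its left end is not free, it is joined to the right end of a cell $I_1$, and we continue from the left end of $I_1$. Suppose that this never stops. Then $I_j=I_ia^q$ for some $i<j$ and some $q$. For large $|n|$ the intervals $I_ja^n,\dots,I_ia^n$ are consecutive, so $q\ne0$. Moreover, the ratio of lengths $|I_ia^{n+q}|/|I_ia^n|$ has one and the same value for all large $|n|$. This is impossible, since $|I_ia^n|\to0$ in both directions. So we reach a cell $I_j$ with a free end $y$.

Now $yc^N=ya^n$ for some $n$. The element $g=c^Na^{-n}$ commutes with $a$ and fixes the infinite orbit of $y$, so $y\notin S(g)$. The set $S(g)$ is clopen and $a$-invariant. Applying a large power of $a$, we see that it splits neither a cell nor a joined pair. Hence it misses $I_j,\dots,I_0$. ∎

**Lemma 3.3.** *Let $Y$ be a closed $a$-invariant set with finitely many periodic points. Only finitely many relatively clopen subsets of $Y$ are invariant under some positive power of $a$.*

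*Proof.* Such a set $P$ is determined, up to complement, by the gaps across which its indicator function changes. These gaps, taken for all the sets $Pa^n$ together, form a finite set $\Gamma$. If a member of $\Gamma$ is sent by $a^{\pm1}$ to a gap, that gap lies in $\Gamma$.

So each member of $\Gamma$ either consists of periodic points, or lies in a finite segment of an orbit of pairs which consists of gaps and is preceded and followed by a non-gap. Only finitely many gaps are sent by $a$ to non-gaps. Hence $\Gamma$ lies in a finite set independent of $P$. ∎

Call $a$ *settled* if it has finitely many infinite minimal sets, and each of its minimal sets is minimal for all its nonzero powers. Its finite minimal sets are then fixed points. Nonzero powers of a settled element are settled and have the same minimal sets.

**Lemma 3.4.** *The forward and backward limit sets of every point are minimal, and $\Omega(a)$ is the union of the minimal sets. Some positive power of $a$ is settled.*

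*Proof.* Let $U$ be clopen. Let $E$ consist of the breaks of $a$ and the positions of the ends of the maximal intervals of $U$. For each point $e$ with position in $E$, mark the first of $ea^{-1},ea^{-2},\dots$ that lies in $U$, if there is one. Cut $U$ at $E$ and at the positions of the marked points.

Let $I$ be a resulting interval. By induction on $n$, if $Ia,\dots,Ia^{n-1}$ miss $U$, then $Ia^n$ is an interval with no element of $E$ in its interior. It therefore lies inside $U$ or outside $U$. Thus the first return time to $U$, finite or infinite, is constant on $I$. Let $R$ bound its finite values, and put $U^*=\bigcup_{j=0}^RUa^{-j}$.

If $U$ meets the forward limit set $\omega(x)$, then the orbit of $x$ eventually stays in $U^*$. So $\omega(x)\subset U^*$, and every orbit in $\omega(x)$ meets $U$. Hence $\omega(x)$ is minimal. The same applies to $a^{-1}$. If $x\notin\omega(x)$, then $x$ never returns to some clopen neighborhood $U$, and the interval $I\ni x$ shows that $x\in W(a)$. Since a minimal set contains no wandering point, the first assertion follows.

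The set $U^*\cap\Omega(a)$ is the union of the minimal sets meeting $U$. So distinct minimal sets are separated by invariant clopen subsets of $\Omega(a)$. This applies also to $a^m$. Moreover $\Omega(a^m)=\Omega(a)$, because the minimal sets of $a^m$ are obtained by splitting those of $a$ into finitely many parts.

Let $q$ be a common period of the periodic points. Lemma 3.3, applied to $\Omega(a)\cap S(a^q)$, bounds the number of infinite minimal sets of $a^m$ independently of $m$. If a multiple $m$ of $q$ maximizes this number, then $a^m$ is settled. ∎

**Lemma 3.5.** *Let $a$ be settled and $x\in W(a)$. If $g\in\mathcal V$ fixes $xa^n$ for all $n$ in a residue class modulo some $m\neq0$, then it fixes $xa^n$ for all large $|n|$.*

*Proof.* All but finitely many of the given points lie outside the clopen set $S(g)$. Their forward limit set is a nonempty closed $a^m$-invariant subset of $\omega(x)$, so it equals $\omega(x)$. Thus $S(g)$ misses $\omega(x)$, and likewise the backward limit set. The claim follows by compactness. ∎

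**Lemma 3.6.** *Let $a$ be settled and $U$ clopen. Let $Y$ be the union of the minimal sets that meet both $U$ and $X\setminus U$. Let $K\le\mathcal V$ be the group of elements preserving $Y$ and every $Y\cap Ua^n$.*

1. *Every element of $\mathcal V$ that preserves all the sets $Ua^n$ belongs to $K$.*
2. *The orbits of $K$ in $Y$ are finite, and their size is constant on each minimal set.*

*Proof.* Consider the itinerary $\pi(x)=\{n\mid xa^n\in U\}$. It is locally constant on $W(a)$, since $U$ splits only finitely many cells. On $\Omega(a)\setminus Y$ its values are $\varnothing$ or $\mathbb Z$.

At $y\in Y$ it takes neither of these values, and *the forward itinerary is not constant near $y$*. Otherwise, since $y$ is recurrent, its forward itinerary would have some period $m$. The forward $a^m$-orbit of $y$, which is dense in its minimal set, would then lie inside $U$ or outside $U$. So $Y$ is determined by $\pi$ and the topology, which proves (1).

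The size of the $K$-orbit is lower semicontinuous and $a$-invariant, so it is constant on each minimal set. Suppose that it is infinite on a minimal set $Y_1\subset Y$.

Cut $X$ at the first $n$ preimages of the breaks of $a$ and of the ends of the intervals of $U$. This gives at most $Dn$ intervals on each of which $\pi\cap[0,n)$ is constant, where $D$ is independent of $n$. The itineraries of points of $Y_1$ are not periodic. By the Morse–Hedlund theorem [MH], $\pi\cap[0,n)$ takes more than $n$ values on $Y_1$. So the $K$-orbit of some point of $Y_1$ lies in at most $D$ of the intervals.

By compactness, there is $\varepsilon>0$ such that the $K$-orbit of every point of $Y_1$ contains $2D+1$ points whose positions are pairwise more than $\varepsilon$ apart. Hence one of the intervals contains three such points. The middle one, $z_n\in Y$, has an $\varepsilon$-neighborhood on which $\pi\cap[0,n)$ is constant. The forward itinerary is then constant near a cluster point of $(z_n)$. This is a contradiction, since $Y$ is a finite union of minimal sets and so is closed. ∎

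**Remark 3.7.** If $yg_1,\dots,yg_s$ lists a $K$-orbit in $Y$ without repetition, the same $g_i$ list the orbits of all nearby points of $Y$. By continuity, each element of $K$ permutes the indices in a locally constant way. In particular, its set of fixed points in $Y$ is relatively clopen.

## 4. Copies of $C\wr\mathbb Z$

The gluing of intervals into circles in the next proof is an instance of the regularization method of Cornulier [Co].

**Lemma 4.1.** *Let $(a,b)$ be a lamplighter pair in $\mathcal V$, and let $x\in X$. Some nontrivial $w\in B$ satisfies $x\notin S(w)$.*

*Proof.* Suppose that $x\in S(w)$ for all nontrivial $w\in B$.

*Case 1: $b$ has prime order $p$.* Put $b_i=b^{a^i}$ and $B_n=\langle b_1,\dots,b_n\rangle$. This group acts freely on $O=xB_n$. For $y\in O$, let $v(y)\in B_n$ send $y$ to its successor in the order of $O$, and put $v(y)=1$ for the last point. A fiber of $v$ over $w\ne1$ contains no entire $\langle w\rangle$-orbit. So every fiber has density at most $1-1/p$.

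Call $y$ *bad* if it is last, or if the segment from $y$ to its successor fails to lie in one affine piece of some $b_i^j$ with $i\le n$. Each $b_i^j$ has $O(n)$ breaks, so $O(n^2)$ points are bad. If $y$ is not bad, then $b_i^j$ sends $y$ and its successor to consecutive points of $O$. As $B_n$ is abelian, $v(yb_i^j)=v(y)$.

Choose $y,y'\in O\cong\mathbb F_p^n$ independently and uniformly, and pass from $y$ to $y'$ by changing the coordinates in order. Each point of this path is uniformly distributed. With probability at least $1/p$ we have $v(y)\ne v(y')$, and then one of the first $n$ points of the path is bad. Thus $1/p=O(n^3/p^n)$, which is absurd.

*Case 2: $b$ has infinite order.* By Lemma 3.1 we may replace $b$ by a power whose periodic points are all fixed. By Lemma 3.3, $S(b)$ then has finitely many $B$-invariant clopen subsets. Let $O$ be the smallest one containing $x$. Then
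$$O\subset S(w)\quad\text{for every nontrivial } w\in B.\tag{4.1}$$
In particular, all the $Oa^n$ are $B$-invariant clopen subsets of $S(b)$. After replacing $a$ by a power, we have $Oa=O$.

The group $B$ acts freely on $O$. Indeed, suppose that $w\ne1$ fixes a point of $O$. Its slope there is not $1$, so some cell of $w$ meets $O$. Lemma 3.2 and (4.1) give $B^{(N)}\subset\langle w\rangle$ for some $N$, although $B$ has infinite rank.

Let $\langle a,b\rangle$ act on the triples $(y,z,\kappa)$, where $y=\alpha^-$ and $z=\beta^+$ are in $O$ and $\kappa>0$, by
$$(y,z,\kappa)g=\bigl(yg,\ zg,\ \kappa\,g'(y)/g'(z)\bigr).$$
Each element changes the set $\Delta$ of triples $(\alpha^-,\alpha^+,1)$ by a finite set. The group $\langle b,b^a\rangle\cong\mathbb Z^2$ acts freely and has one end. So $\Delta$ splits only finitely many of its orbits, and meets each of these in a finite or cofinite set. Hence $\Delta$ differs by a finite set from a $\langle b,b^a\rangle$-invariant set $\Delta^*$.

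The symmetric difference of $\Delta^*$ and $\Delta^*a$ is finite and $b^a$-invariant, so it is empty. Similarly, the set of points of $O$ that do not occur in exactly one triple of $\Delta^*$ is finite and $b$-invariant, so it is empty.

Glue $y$ to $z$, with scaling factor $\kappa$, for each $(y,z,\kappa)\in\Delta^*$. The result is a finite union of circles with affine structures, on which $\langle a,b\rangle$ acts by orientation-preserving affine automorphisms. An affine circle is the quotient of a line by a translation or of a half-line by a homothety, so its orientation-preserving automorphisms commute. Hence $[a^n,b^n]$ acts trivially on $O$ for some $n\ge1$, contrary to (4.1). ∎

**Proposition 4.2.** *If $G\le\mathcal V$ contains a lamplighter group, then it contains a settled element $a$ and an element $b\ne1$ satisfying one of the following conditions:*

**(W)** *$S(b)\subset W(a)$;*

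**(R)** *$(a,b)$ is a lamplighter pair, $b$ has prime order, $S(b)$ contains no minimal set of $a$, and the support of every nontrivial element of $G$ meets $\Omega(a)$.*

*Proof.* Take a lamplighter pair with $a$ settled. We may suppose that the support of every nontrivial element of $G$ meets $\Omega(a)$, since otherwise (W) can be satisfied.

By Lemma 4.1 and compactness, there are nontrivial $w_1,\dots,w_s\in B$ such that each fixed point of $a$ lies outside some $S(w_j)$. That point then lies outside the support of every element of the submodule generated by $w_j$. Replace $b$ by a nontrivial element of the intersection of these submodules. Now no element of $B$ has a fixed point of $a$ in its support.

Let $Y_i$ be one of the finitely many infinite minimal sets, and choose $x_i\in Y_i$. Take a nontrivial $w\in B$ with $x_i\notin S(w)$. If $S(w)$ misses $Y_i$, a nonzero submodule of $B$ fixes $Y_i$ pointwise. Otherwise Lemma 3.6, with $U=S(w)$, shows that the $B$-orbits of the points of $Y_i$ have bounded size.

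Suppose that $b$ has infinite order. In either case a nonzero submodule fixes $Y_i$ pointwise. Intersecting these submodules gives a nontrivial element whose support misses $\Omega(a)$, a contradiction.

So $b$ has prime order. Nonzero submodules of $B$ now have finite index, so in either case the stabilizer of $x_i$ has finite index in $B$. Replacing $b$ by a nontrivial element fixing all the $x_i$ gives (R). ∎

## 5. Interpretations of the Arithmetic

**Proposition 5.1.** *Under condition* (W), *$G$ interprets the Arithmetic.*

*Proof.* The compact set $S=S(b)$ meets finitely many cells. After replacing $a$ by a power, the sets $Sa^n$ are pairwise disjoint. For $x\in S$ write $(x,n)$ for $xa^n$, and call $n$ its *level*. Divide $S$ into $k$ intervals, each inside a cell.

For large $n$, the set $Sa^n$ avoids the breaks of $a^{\pm1}$. So $a$ sends its maximal intervals, of which there are at most $k$, affinely onto those of $Sa^{n+1}$. Write $x\sim x'$ if, for large $n$, the points $(x,n)$ and $(x',n)$ correspond under the increasing affine bijection between their maximal intervals. The classes of $\sim$ have at most $k$ elements. For the same reason, given $u\in\mathcal V$, we have
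$$xa^nua^{-n}\sim x\quad\text{for all large $n$ such that $u$ preserves $Sa^n$.}\tag{5.1}$$

Put $Q=(k+2)!$, and let $N$ be $Q$ times the integer of Lemma 3.2. Let $Z$ be the group of $N$-th powers of the center of $C_G(a)$. It is definable and contains $a^N$. Each $z\in Z$ acts by
$$(x,n)z=(x,\ n+\nu_z(x)),$$
where $\nu_z\colon S\to Q\mathbb Z$ is constant on each of the $k$ intervals. This gives a homomorphism $\nu\colon Z\to\mathbb Z^k$. Define
$$P=C_G\bigl(\{\,b^{a^jz}\mid 1\le j\le k+1,\ z\in Z\,\}\bigr).$$
This definable group is normalized by $Z$. It contains $b^z$ for every $z\in Z$, since the supports involved occupy different levels modulo $Q$. Call a level *marked* if it is congruent modulo $N$ to one of $1,\dots,k+1$. Elements of $P$ preserve $Sa^n$ for every marked $n$.

**Claim.** *Let $c,d\in Z$ and $u\in P$ satisfy $(cb)^u=cb^d$. Suppose that $\nu_c$ is $b$-invariant and takes values in $N\mathbb Z$. If $\nu_c(x)\ne0$, then $\nu_c(x)\mid\nu_d(x)$ and $\nu_d(xb)=\nu_d(x)$.*

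To prove this, fix $m\ne0$ and put $S_m=\nu_c^{-1}(m)$. For $x\in S_m$, let $\varphi(n)=xa^nua^{-n}$. Evaluate the equality $cbu=ucb^d$ at $(x,n)$, with $n$ marked. Neither $b$ nor $b^d$ moves the points that occur, so
$$\varphi(n+m)=\varphi(n)\in S_m\quad\text{for all marked }n.$$
By this periodicity and (5.1), the points $\varphi(1),\dots,\varphi(k+1)$ are all equivalent to $x$. Two of them coincide, say $\varphi(i)=\varphi(i+j)$ with $1\le j\le k$.

Thus $a^jua^{-j}u^{-1}$ fixes $(x,n)$ whenever $n\equiv i\pmod m$. By Lemma 3.5, $\varphi(n+j)=\varphi(n)$ for all large $|n|$. Putting $\sigma(x)=\varphi(j)$, we obtain
$$(x,n)u=(\sigma(x),n)\quad\text{for all } n\in m\mathbb Z\text{ with $|n|$ large.}$$
The map $\sigma\colon S_m\to S_m$ is injective and satisfies $\sigma(x)\sim x$, so it is bijective.

Let $\ell$ be large. The map $(cb)^{2\ell}$ sends $(x,-\ell m)$ to $(xb,\ell m)$. So its conjugate $(cb^d)^{2\ell}$ sends $(y,-\ell m)$ to $(\sigma(xb),\ell m)$, where $y=\sigma(x)$. On the other hand, a direct computation with $cb^d=(cb)^d$ gives
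$$(y,-\ell m)(cb^d)^{2\ell}=\begin{cases}\bigl(yb,\ \ell m+\nu_d(yb)-\nu_d(y)\bigr)&\text{if } m\mid\nu_d(y),\\ (y,\ \ell m)&\text{otherwise.}\end{cases}$$
If $xb\ne x$, then $\sigma(xb)\ne y$. So the first case holds, and $\nu_d(yb)=\nu_d(y)$. This covers all but finitely many $y\in S_m$. Since $\nu_d$ is locally constant, the Claim follows.

Let $Z_1$ be the stabilizer in $Z$ of the $P$-conjugacy class of $a^Nb$. It is definable. For any $c\in Z$, the element
$$u=(cb)^{-n}c^n\tag{5.2}$$
is a product of conjugates of $b^{\pm1}$ by powers of $c$. It therefore lies in $P$, and it satisfies $(cb)^u=cb^{c^n}$. In particular, $a^N\in Z_1$.

By the Claim with $c=a^N$, the function $\nu_d$ is $b$-invariant for every $d\in Z_1$. So $b^d$ sends $(x,\nu_d(x))$ to $(xb,\nu_d(x))$ and fixes all other points. It follows that $b^d$ preserves levels and commutes with $b$. On $Z_1^{(N)}$ define
$$\delta(c,d)\iff\exists u\in P\cap C_G(b)\quad(cb)^u=cb^d.$$
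We check the hypotheses of Lemma 2.1. If $\nu_d=n\nu_c$, then $b^d=b^{c^n}$, and (5.2) is a witness.

Conversely, let $u$ witness $\delta(c,d)$. The Claim gives divisibility wherever $\nu_c\ne0$. Suppose that $\nu_c(y)=0$ and $yb\ne y$. As $u$ preserves $S$, the point $x=yu^{-1}$ lies in $S$, and $xcbu=yb^d\in S$. So $xc\in S$, which means that $xc=x$. Hence $yb^d=xbu=yb\ne y$, and therefore $\nu_d(y)=0$. By local constancy, $\nu_d$ vanishes wherever $\nu_c$ does. Lemma 2.1 applies. ∎

**Proposition 5.2.** *Under condition* (R), *$G$ interprets the Arithmetic.*

*Proof.* Apply Lemma 3.6 to $U=S(b)$, obtaining $Y$ and $K\supset B$. By (R), $Y$ is a union of infinite minimal sets $Y_1,\dots,Y_k$ with $k\ge1$, and $U\cap\Omega(a)\subset Y$.

Let $Z$ be the group of $N$-th powers of the center of $C_G(a)$, where $N$ is chosen so that $Z$ preserves every infinite minimal set. The supports of the elements of $B^z$, for $z\in Z$, miss $\Omega(a)\setminus Y$. So (R) gives:
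$$\text{an element of }\langle B^z\mid z\in Z\rangle\text{ that fixes $Y$ pointwise is trivial.}\tag{5.3}$$

*Step 1: a definable module.* Put $B_J=\langle b^{a^j}\mid |j|\le J\rangle$. By Remark 3.7, the order of the permutation group that $B_J$ induces on $yK$ is a locally constant function of $y\in Y$. Its supremum over $J$ is bounded, lower semicontinuous and $a$-invariant, so it is constant on each $Y_i$. By compactness we may fix $J$ such that $B_J$ and $B$ induce the same group on every $K$-orbit in $Y$.

The set $T=\{d\in Z\mid[B_J^d,B_J]=1\}$ is definable and closed under inversion. We show that $[B^d,B]=1$ for every $d\in T$.

The orbits of $B^d$ in $Y$ are those of $B_J^d$, which commutes with $b$. So $B^d$ preserves $Y\cap U$. Being normalized by $a$, it lies in $K$. The same is true of $B^{d^{-1}}$. Let $O\subset Y$ be an orbit of $\langle B,B^d\rangle$. Each of $O$ and $Od^{-1}$ lies in a $K$-orbit. So $B$ and $B^d$ induce on $O$ the same groups as $B_J$ and $B_J^d$, and these commute. Now (5.3) gives $[B^d,B]=1$.

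Consequently $a^NT=T$. The definable group $Z_1=\{d\in Z\mid dT=T\}$ contains $a^N$ and lies in $T$. Hence the conjugates $b^d$, for $d\in Z_1$, commute pairwise. Let $\widehat B$ be the center of their centralizer in $G$. It is a definable abelian group which contains $b$ and is normalized by $Z_1$. We write it additively, as a right $Z_1$-module.

Replace $a$ by $a^N$, which does not change the $Y_i$. Then $a\in Z_1$, and $\widehat B$ preserves all the sets $Ua^n$. So Lemma 3.6 and Remark 3.7, for the new $a$, apply to the elements of $\widehat B$.

*Step 2: jumps.* Fix $i$. For $x\in Y_i$, let $M_x$ be the quotient of $\widehat B$ by the stabilizer of $x$. It is finite, and by minimality its order does not depend on $x$. Let $M$ be the image of $\widehat B$ in $\prod_{x\in Y_i}M_x$. It is a $Z_1$-module, and $\{x\mid u_x=0\}$ is clopen in $Y_i$ for each $u\in M$.

We write $b$ also for its image in $M$. The sets $Y_i\cap Ua^n$ are distinct because $a$ is settled. So $b$ generates an infinite, hence free, $\mathbb F_p[a^{\pm1}]$-submodule of $M$.

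By compactness, $Y_i$ can be divided into finitely many traces of intervals with the following property. For each part there is a finite subset of $\widehat B$ that maps bijectively onto $M_x$ for all $x$ in the part, with an addition table independent of $x$. This gives isomorphisms $\theta_{xy}\colon M_x\to M_y$ for $x,y$ in the same part.

The group $Z_1$ acts on the set of all triples $(x,y,\theta)$, where $x,y\in Y_i$ and $\theta\colon M_x\to M_y$ is an isomorphism. Say that $u\in M$ *jumps* at such a triple if $\theta(u_x)\ne u_y$. This notion is $Z_1$-equivariant. If exactly one term of a sum jumps at a triple, so does the sum. Let $\Delta$ be the set of triples $(x,y,\theta_{xy})$ such that $(x,y)$ is a gap of $Y_i$ inside one part. Then:

- (i) each $u\in M$ has finitely many jumps in $\Delta$;
- (ii) for each finite $\Gamma\subset\Delta$, only finitely many $u\in M$ have no jump in $\Delta\setminus\Gamma$;
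- (iii) each $z\in Z_1$ changes $\Delta$ by a finite set.

Indeed, on each part $u$ is a locally constant function with values in the chosen finite set, which gives (i) and (ii). For (iii), recall that $z^{\pm1}$ sends almost all gaps to gaps, and apply (i) to the images under $z^{\pm1}$ of the finitely many chosen elements.

Every $\langle a\rangle$-orbit of triples is a copy of $\mathbb Z$. By (iii), $\Delta$ splits only finitely many of these orbits. Moreover, each of the two tails of an orbit lies eventually inside or eventually outside $\Delta$.

*Step 3: if $m=0$ or $|m|$ is sufficiently large, then $b(a^n-1)\in M(a^m-1)$ implies $m\mid n$.*

The case $m=0$ follows from freeness. We may therefore take $m>0$, and we suppose that $g=\gcd(m,n)<m$. Put $f=1+a^g+\dots+a^{m-g}$.

The polynomial $a^g-1$ lies in the ideal generated by $a^m-1$ and $a^n-1$. So $b(a^g-1)=u_0(a^m-1)$ for some $u_0\in M$, that is, $b-u_0f$ is fixed by $a^g$. The $a$-periodic elements of $M$ form a group which embeds in any $M_x$, since $Y_i$ is minimal for every nonzero power of $a$. They therefore have a common period $e$. Thus $v=b(a^e-1)$, which does not depend on $m$ and $n$, equals $uf$ for some $u\in M$.

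Consider an orbit of triples on which $u$ has a jump. If its backward tail lies in $\Delta$, then $u$ has a first jump on it, and this is also the first jump of $v$. If its forward tail lies in $\Delta$, then $u$ has a last jump on it, and this precedes the last jump of $v$. In a direction whose tail lies outside $\Delta$, the trace of $\Delta$ on the orbit is itself bounded.

Only finitely many orbits are split by $\Delta$ or contain a jump of $v$ in $\Delta$. So the jumps of $u$ in $\Delta$ lie in a finite set independent of $f$. By (ii), there are finitely many possible $u$.

Finally, $u$ determines $f$. Indeed, $uf=uf'=v$ gives $vf=vf'$. So $f\equiv f'\pmod p$, and $f=f'$ because the coefficients are $0$ or $1$. As $f$ determines $m$, only finitely many $m$ can occur.

*Step 4: if $m$ is sufficiently large, the elements $d\in Z_1$ with $b(d-1)\in M(a^m-1)$ all preserve one finite nonempty set of $\langle a\rangle$-orbits of triples.*

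The orbits having exactly one tail in $\Delta$ are finite in number, and $Z_1$ permutes them by (iii). So we may suppose that there are none. The union $\Delta^*$ of the orbits with both tails in $\Delta$ is then $Z_1$-invariant and differs from $\Delta$ by a finite set.

The element $b$ has finitely many jumps in $\Delta^*$. It has at least one, since otherwise the infinitely many elements $ba^n$ of $M$ would contradict (ii). For large $m$, these jumps lie in distinct $\langle a^m\rangle$-orbits.

On each $\langle a^m\rangle$-orbit in $\Delta^*$, an element of $M(a^m-1)$ has either no jump or at least two. Each of $b$ and $bd$ has at most one. So $b$ and $bd$ jump on the same orbits, and $d$ permutes these.

*Step 5: conclusion.* Choose $m_0>0$ large enough for Steps 3 and 4, for all $i$. Let $Z_2$ be the stabilizer in $Z_1$ of the class of $b$ in $\widehat B/\widehat B(a^{m_0}-1)$. It is definable and contains $a^{m_0}$.

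By Step 4 there is $L\ge1$ such that, for every $d\in Z_2$ and every $i$, the map $d^L$ sends some point of $Y_i$ into its own $\langle a\rangle$-orbit. That orbit is dense, so $d^L$ agrees on $Y_i$ with a power of $a$. Put $Z_3=Z_2^{(Lm_0)}$. We obtain nonzero homomorphisms $\nu_i\colon Z_3\to m_0\mathbb Z$ such that $d=a^{\nu_i(d)}$ on $Y_i$.

The element $d$ also acts as $a^{\nu_i(d)}$ on the module $M$ attached to $Y_i$. Indeed, $h=da^{-\nu_i(d)}$ fixes each $x\in Y_i$ and so permutes the finite orbit $x\widehat B\subset Y$. On each $Y_j$ it is a power of $a$, so it is either trivial there or has no periodic point there. Hence $h$ fixes $x\widehat B$ pointwise, and it acts trivially on $M$.

On $Z_3$ define
$$\delta(c,d)\iff b(d-1)\in\widehat B(c-1).$$
By Step 3, $\delta(c,d)$ implies $\nu_i(c)\mid\nu_i(d)$ for all $i$. If $\nu(d)=n\nu(c)$, then $dc^{-n}$ fixes $Y$ pointwise, so it commutes with $b$ by (5.3). Thus $b(d-1)=b(c^n-1)\in\widehat B(c-1)$. Lemma 2.1 applies. ∎

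Theorem A follows from Propositions 4.2, 5.1 and 5.2. Theorem B consists of the next two propositions. The idea of comparing finite families of supports by moving small pieces of them is taken from [KN].

**Proposition 5.3.** *If $\mathcal F(r,\Lambda,A)\le G\le\mathcal V$, then $G$ interprets the Arithmetic without parameters.*

*Proof.* Put $H=\mathcal F(r,\Lambda,A)$. The group $A$ is dense in $\mathbb R$. For $\alpha<\beta$ in $A\cap[0,r]$, some element of $H$ moves exactly the points of $(\alpha,\beta)$ [AM, Lemma 4.3]. We draw two consequences.

First, $G$ is *locally moving* on $X$: every nonempty open set contains the support of a nontrivial element. In a locally moving group of homeomorphisms of a Hausdorff space, inclusion of regular supports is $0$-definable, by a theorem of Rubin [Ru]; see [BEM, Proposition 2.1]. Here the regular support is the interior of the closure of the set of moved points. So $S(f)\subset S(g)$ is $0$-definable in $G$. Testing with nontrivial elements, we see that disjointness of supports is $0$-definable too, as is the relation
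$$\rho_{f,h}(g,g')\iff\bigl(S(g)\cap S(f)\bigr)h\cap S(g')\ne\varnothing .$$

Second, for $\alpha\in A\cap[0,r)$, the elements of $H$ fixing $[0,\alpha]$ pointwise act on $(\alpha,r)$ with dense orbits. Otherwise an element with small support would move a boundary point of an orbit closure into a complementary interval. Now let $I_1<\dots<I_n$ and $I_1'<\dots<I_n'$ be open intervals. By moving one point at a time from left to right, we find $h\in H$ with $I_jh\cap I_j'\ne\varnothing$ for all $j$.

Choose a nontrivial settled $a\in H$, and a nontrivial $b\in H$ supported in one cell of $a$. Proposition 5.1 and Lemma 2.1 give a definable copy $\{b^{c_0^n}\}$ of the ring $\mathbb Z$ whose elements have pairwise disjoint supports. So there are a formula $\phi(g;t,\bar q)$ without parameters and a tuple $\bar p$ such that $\phi(\cdot\,;t,\bar p)$ defines $\{b^{c_0^i}\mid0\le i<n\}$ if $t=b^{c_0^n}$ with $n\ge0$, and $\varnothing$ otherwise.

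For any tuple $s=(t,\bar q)$, let $D_s$ be the set defined by $\phi(\cdot\,;s)$. Call $s$ *admissible* if the elements of $D_s$ are nontrivial and have pairwise disjoint supports. For admissible $s,s'$, write $s\approx s'$ if the restriction of some $\rho_{f,h}$ to $D_s\times D_{s'}$ is a bijection. Write $s\prec s'$ if some such restriction is an injection omitting exactly one element. These relations are $0$-definable.

If one of the two sets is finite, the relations mean exactly $|D_s|=|D_{s'}|$ and $|D_s|+1=|D_{s'}|$. To find witnesses, choose one interval $I_j$ in the support of each element of $D_s$. Choose as many intervals $I_j'$ in the supports of distinct elements of $D_{s'}$. Take $h$ as above, and let $f$ be a product of nontrivial elements supported in the sets $I_j\cap I_j'h^{-1}$.

Call $\bar q$ *inductive* if all $(t,\bar q)$ are admissible, some $D_{t,\bar q}$ is empty, and for every $t$ there is $t'$ with $(t,\bar q)\prec(t',\bar q)$. An inductive tuple yields sets of every finite size. The tuple $\bar p$ is inductive and yields only finite sets. So, for admissible $s$, the set $D_s$ is finite if and only if for every inductive $\bar q$ there is $t$ with $s\approx(t,\bar q)$.

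Hence $s\mapsto|D_s|$ interprets the non-negative integers, with zero and successor, without parameters. Addition and multiplication are definable on them with parameters, by transport from $\{b^{c_0^n}\}$ through $\approx$. Consider the parameters for which these same formulae define operations satisfying the usual recursion equations. They form a nonempty $0$-definable set, and each of them defines the true operations. Quantifying over this set removes the parameters. ∎

**Proposition 5.4.** *No group of the form $H\times H$ interprets the Arithmetic without parameters.*

*Proof.* Let $f$ be such an interpretation, defined on a subset of $H^n\times H^n$. Exchanging the factors is an automorphism, and the Arithmetic is rigid, so $f(x,y)=f(y,x)$. By the Feferman–Vaught theorem for a product of two structures [FV], the relation $f(x,y)=f(x',y')$ is a finite disjunction of conditions $P_l(x,x')\wedge Q_l(y,y')$.

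Choose infinitely many pairs $(x_i,y_i)$ with distinct values of $f$. Passing to a subsequence, we may suppose that one index $l$ witnesses $f(x_i,y_i)=f(y_i,x_i)$ for all $i$. Then $f(x_i,y_j)=f(y_i,x_j)=f(x_j,y_i)$ for all $i,j$.

By Ramsey's theorem we may further suppose that one index $l'$ satisfies $P_{l'}(x_i,x_j)$ and $Q_{l'}(y_j,y_i)$ for all $i<j$. This gives $f(x_1,y_1)=f(x_3,y_0)=f(x_2,y_2)$, a contradiction. ∎

## 6. Undecidability

*Proof of Theorem C.* A group that interprets the Arithmetic with parameters is unstable, and its theory is hereditarily undecidable [AM, Proposition 6.4]. Together with Theorem A, this gives the first assertion and shows that (1) implies (2), and that (2) implies (3) and (4).

It remains to see that an abelian $G\le\mathcal F$ has a stable and decidable theory. All abelian groups are stable [Pr, Theorem 3.1].

Consider the components in $(0,r)$ of the sets of moved points of the elements of $G$. Each element has finitely many. The group $G$ permutes these in an increasing way, so it preserves each of them. Hence any two such components are equal or disjoint. On each of them $G$ induces a cyclic group, by [BS] or [AM, Lemma 4.2]. So $G$ embeds in a direct sum of copies of $\mathbb Z$ and is free abelian. The theory of a free abelian group is decidable [Sz]. ∎

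## 7. Open questions

We have shown the condition of Theorem A to be necessary only for subgroups of $\mathcal F$. Noskov's theorem suggests the following question about $\mathcal V$.

**Question 1.** Suppose that $G\le\mathcal V$ has a finitely generated solvable subgroup which is not virtually abelian. Must $G$ interpret the Arithmetic?

Theorem B shows that both answers to the problem of parameters occur among the non-abelian subgroups of $F$.

**Question 2.** Which subgroups of $F$ interpret the Arithmetic without parameters?
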